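\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title[A short proof of generic peripheral discreteness]{Cusped hyperbolic
manifolds in $\PGL(n,\C)$: a short proof of generic peripheral discreteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The holonomy of a cusped hyperbolic $3$-manifold gives a geometric
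representation of its fundamental group in $\PGL(n,\C)$. Guilloux proved that,
for $n\geq3$, its small deformations are discrete and faithful on the cusp
groups outside a real-analytic subvariety of codimension at least $1$.

We give a short proof of this theorem. It starts, as the original one does, from
the local coordinates of Menal-Ferrer and Porti, and then uses a single
observation: the image of the meridian is a polynomial in the image of the
longitude. The argument also identifies the subvariety with the cone of real
$2\times(n-1)$ matrices of rank at most one when there is one cusp. Its
codimension is $n-2$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is the fundamental group of a complete orientable
hyperbolic $3$-manifold $M$ of finite volume with $\nu\geq1$ cusps. Each cusp
has a torus cross-section $T$, and we fix generators $l$ and $m$ of
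$\pi_1(T)\simeq\Z^2$, called the longitude and the meridian.

\begin{definition}
The restrictions of a representation of $\Gamma$ to the subgroups $\pi_1(T)$ are
called its \emph{peripheral representations}.
\end{definition}

The deformations of the holonomy $\rho_\hyp:\Gamma\to\PGL(2,\C)$ were described
by Thurston \cite{Th} and Neumann--Zagier \cite{NZ}. A small non-trivial
deformation sends some $\pi_1(T)$ into a conjugate of the diagonal group $\C^*$,
which contains no discrete copy of $\Z^2$. So discreteness or faithfulness is
lost in a cusp.

Composing $\rho_\hyp$ with the irreducible representation
$r_n:\PGL(2,\C)\to\PGL(n,\C)$ gives the \emph{geometric representation}
$\rho_\geom$. Menal-Ferrer and Porti \cite{MFP} showed that its deformations are
parametrised by the characteristic polynomials of the longitudes (see
\cite{BFGKR} for another approach when $n=3$). From this, Guilloux \cite{G}
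deduced that for $n\geq3$ the peripheral representations of a generic small
deformation are discrete and faithful. This is the result we reprove, as theorem
\ref{th:main} below.

Guilloux's proof, the only one we know of, compares the ratios $L_k$ and $M_k$
of consecutive eigenvalues of the longitude and the meridian. It has four
stages. A ramified covering of the character variety is shown to have the $L_k$
as holomorphic coordinates. A study of Jordan forms shows that $\log L_k$
divides $\log M_k$. The quotient is evaluated by locating the
$\PGL(2,\C)$-deformations in the covering and applying Thurston's theorem to
them. Finally a determinant is expanded along a test curve.

We replace the first three stages by one identity: up to signs,
$$\rho(m)=P(\rho(l)),$$
where the polynomial $P$ depends holomorphically on the character of $\rho$.
This is an explicit formula for the $M_k$ in terms of the $L_k$, valid whether
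or not eigenvalues coincide. Its derivative can be read off from the two
matrices $\rho_\geom(l)$ and $\rho_\geom(m)$, without looking at any particular
deformation. The inverse function theorem then ends the proof, and improves the
codimension of the exceptional set from $\geq1$ to $n-2$.

Several ideas are borrowed. The discreteness criterion (fact \ref{criterion}),
the equations of the exceptional set, and the plan of proving $dM_k=\mu\,dL_k$
with $\mu$ the non-real modulus of the cusp all come from \cite{G}. For $n=2$
this last relation is due to Thurston, see \cite[Lemma 4.1]{NZ}. That the
centraliser of $\rho_\geom(l)$ consists of polynomials is used, for a
cohomological purpose, in \cite[Lemma 2.1]{MFP}, and recovering matrices from
traces through Burnside's theorem is a classical device. Our contribution is to
let the polynomial vary with $\rho$ and to deduce the theorem from it. No result
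of \cite{G} is assumed.

\section{Peripheral eigenvalues}

Fix $n\geq3$. We write the argument for one cusp, and treat several cusps at the
end of section \ref{ss:proof}.

\subsection{Local rigidity}

After conjugation, $\rho_\hyp(l)$ and $\rho_\hyp(m)$ are the translations
$z\mapsto z+1$ and $z\mapsto z+\mu$. They generate a lattice, so $\mu\notin\R$.
The image of $\rho_\hyp$ is Zariski dense, so $\rho_\geom$ is irreducible.

Let $W$ be a small open neighbourhood of $\rho_\geom$ in
$\Hom(\Gamma,\PGL(n,\C))$; we will shrink it finitely many times. Lift
$\rho_\hyp$ to $\SL(2,\C)$ \cite{Cu}, and thereby $\rho_\geom$ to $\SL(n,\C)$.
Each $\rho\in W$ then has a nearby lift, still written $\rho$: if the generators
are given nearby lifts, each of the finitely many relators is sent to a central
element close to $I$, hence to $I$. The following theorem is our only input from
deformation theory.

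\begin{theorem}[Menal-Ferrer and Porti {\cite[Theorem 1.1]{MFP}}]\label{th:mfp}
The first $n-1$ elementary symmetric functions of the eigenvalues of $\rho(l)$,
taken over all the cusps, are local holomorphic coordinates on the
$\SL(n,\C)$-character variety of $\Gamma$ at the character of $\rho_\geom$.

In particular, for $\rho\in W$, each trace $\tr\rho(\gamma)$, $\gamma\in\Gamma$,
is a holomorphic function of these coordinates.
\end{theorem}

The derivative of $r_n$ sends
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to a nilpotent
matrix $N$ with $N^{n-1}\neq0$. Thus $\rho_\geom(l)=\varepsilon e^N$ and
$\rho_\geom(m)=\varepsilon'e^{\mu N}$ for two signs $\varepsilon,\varepsilon'$,
both equal to $1$ if $n$ is odd. For $\rho\in W$ we put
$$A=\varepsilon\rho(l),\qquad B=\varepsilon'\rho(m).$$
These are commuting elements of $\SL(n,\C)$, equal to $e^N$ and $e^{\mu N}$ at
$\rho_\geom$.

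\subsection{Decorated representations}\label{ss:decorated}

As in \cite{G}, let $\chi'$ be the space of conjugacy classes of pairs
$(\rho,F)$, where $\rho\in\Hom(\Gamma,\PGL(n,\C))$ and $F$ is a complete flag of
$\C^n$ invariant under $\rho(\pi_1(T))$. The matrix $e^N$ preserves only one
flag, so $\rho_\geom$ defines a single point $[\rho_\geom]$ of $\chi'$. The
classes $[\rho,F]$ with $\rho\in W$ form a neighbourhood $\mathcal U$ of this
point.

In a basis adapted to $F$, both $\rho(l)$ and $\rho(m)$ are upper triangular.
For $1\leq k\leq n-1$ set
$$L_k=\frac{\rho(l)_{k+1,k+1}}{\rho(l)_{k,k}},\qquad
  M_k=\frac{\rho(m)_{k+1,k+1}}{\rho(m)_{k,k}},$$
and write $L=(L_1,\ldots,L_{n-1})$ and $\one=(1,\ldots,1)$.

For $\rho\in W$ and any $F$, the diagonal entries $\lambda_1,\ldots,\lambda_n$
of $A$ are close to $1$ and have product $1$. So $L$ is close to $\one$, and
$$\lambda_k=L_1\cdots L_{k-1}\,
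  \bigl(L_1^{n-1}L_2^{n-2}\cdots L_{n-1}\bigr)^{-1/n},$$
with the principal branch of the root. This expression is holomorphic near
$\one$. By theorem \ref{th:mfp}, \emph{each trace $\tr\rho(\gamma)$ is therefore
given on $\mathcal U$ by a holomorphic function of $L$, defined near $\one$.}

\subsection{The theorem and a criterion for discreteness}

Here is the main theorem of \cite{G}, with the codimension made precise. As in
that paper, the subvariety is defined in a neighbourhood of $\one$.

\begin{theorem}\label{th:main}
Let $n\geq3$, let $M$ have one cusp, and let $W$ be small enough. There are an
open set $\mathcal V\subset\C^{n-1}$ containing $L(\mathcal U)$ and a
real-analytic subvariety $\mathcal D\subset\mathcal V$ of real codimension
$n-2\geq1$ with the following property. If $[\rho,F]\in\mathcal U$ and
$L\notin\mathcal D$, then the peripheral representation of $\rho$ in
$\PGL(n,\C)$ is discrete and faithful.

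For $\nu$ cusps the same holds, for all the peripheral representations at once,
with $\C^{(n-1)\nu}$ in place of $\C^{n-1}$.
\end{theorem}

Discreteness will be detected on the real matrix
$$\Phi=\begin{pmatrix}\log|L_1|&\cdots&\log|L_{n-1}|\\
                      \log|M_1|&\cdots&\log|M_{n-1}|\end{pmatrix}.$$

\begin{fact}\label{criterion}
Let $[\rho,F]\in\chi'$. If $\Phi$ has rank $2$, then $\rho$ is discrete and
faithful on $\pi_1(T)$.
\end{fact}

\begin{proof}
The formula $h(g)=(\log|g_{k+1,k+1}/g_{k,k}|)_k$ defines a continuous
homomorphism from the upper triangular subgroup of $\PGL(n,\C)$ to $\R^{n-1}$,
and $h(\rho(l^pm^q))=(p,q)\,\Phi$. For $(p,q)\in\Z^2\setminus\{0\}$ these vectors
avoid a neighbourhood of $0$. So the elements $\rho(l^pm^q)$ avoid a
neighbourhood of the identity.
\end{proof}

\section{A polynomial identity and its real consequence}

\subsection{The meridian as a polynomial in the longitude}

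We use two results of linear algebra. An irreducible subgroup of $\SL(n,\C)$
spans the space of all $n\times n$ matrices (Burnside's theorem
\cite[XVII, \S3]{La}). And if $I,A,\ldots,A^{n-1}$ are linearly independent,
every matrix commuting with $A$ is a linear combination of them
\cite[\S3.2.4]{HJ}.

\begin{proposition}\label{poly}
There is a polynomial $P_L(x)=\sum_{j=0}^{n-1}c_j(L)\,x^j$, with coefficients
holomorphic near $L=\one$, such that $B=P_L(A)$ on $\mathcal U$ if $W$ is small
enough. Moreover $P_\one(1)=1$ and $P_\one'(1)=\mu$.
\end{proposition}

\begin{proof}
At $\rho_\geom$ the matrix $A=e^N$ has a single Jordan block, so
$I,A,\ldots,A^{n-1}$ are independent. By Burnside's theorem, the linear forms
$X\mapsto\tr(\rho_\geom(\gamma)X)$ span the dual of the space of matrices. Hence
we can choose $\gamma_0,\ldots,\gamma_{n-1}\in\Gamma$ such that the matrix
$$\bigl(\tr(\rho(\gamma_i)A^j)\bigr)_{0\leq i,j\leq n-1}$$
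is invertible at $\rho_\geom$, and so on $W$ after shrinking. For $\rho\in W$
the matrices $I,A,\ldots,A^{n-1}$ are then still independent. As $B$ commutes
with $A$, we may write $B=\sum_jc_jA^j$, and the $c_j$ are the unique solution
of the linear system
$$\sum_{j=0}^{n-1}c_j\tr(\rho(\gamma_i)A^j)=\tr(\rho(\gamma_i)B),
  \qquad 0\leq i\leq n-1.$$
Up to fixed signs, the traces in this system are those of $\rho(\gamma_il^j)$
and $\rho(\gamma_im)$. They are holomorphic functions of $L$ by section
\ref{ss:decorated}, and by Cramer's rule so are the $c_j$.

At $\rho_\geom$ the identity reads $P_\one(e^N)=e^{\mu N}$. Comparing the
coefficients of $I$ and $N$ gives $P_\one(1)=1$ and $P_\one'(1)=\mu$.
\end{proof}

\subsection{Proof of the theorem}\label{ss:proof}

In a basis adapted to $F$, the diagonal entries of $B=P_L(A)$ are the
$P_L(\lambda_k)$. So
$$M_k=\frac{P_L(\lambda_{k+1})}{P_L(\lambda_k)}.$$
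The right-hand side is a holomorphic function of $L$ near $\one$. Through it we
regard $\Phi$ as a real-analytic function of $L$, with $\Phi(\one)=0$. Since
$\lambda_{k+1}-\lambda_k=\lambda_k(L_k-1)$, we have, as $L\to\one$,
\begin{equation}\label{eq:slope}
\begin{split}
M_k-1&=\frac{P_L(\lambda_{k+1})-P_L(\lambda_k)}{\lambda_{k+1}-\lambda_k}\cdot
       \frac{\lambda_k}{P_L(\lambda_k)}\cdot(L_k-1)\\
     &=(\mu+o(1))\,(L_k-1).
\end{split}
\end{equation}
Here the first fraction is read as a polynomial in $\lambda_k$, $\lambda_{k+1}$
and the $c_j$; its value at $L=\one$ is $P_\one'(1)=\mu$. The differential of
$\Phi$ at $\one$ is therefore
$$(z_1,\ldots,z_{n-1})\longmapsto
  \begin{pmatrix}\re z_1&\cdots&\re z_{n-1}\\
                 \re(\mu z_1)&\cdots&\re(\mu z_{n-1})\end{pmatrix}.$$
As $\mu\notin\R$, this is an isomorphism from $\C^{n-1}$ onto the space of real
$2\times(n-1)$ matrices. So $\Phi$ is a real-analytic diffeomorphism from an
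open neighbourhood $\mathcal V$ of $\one$ onto a neighbourhood of $0$. Shrink
$W$ so that $L(\mathcal U)\subset\mathcal V$, and set
$$\mathcal D=\{L\in\mathcal V:\rank\Phi(L)\leq1\}.$$
The matrices of rank at most $1$ form an algebraic cone of dimension $n$ in a
space of dimension $2n-2$. Hence $\mathcal D$ is a real-analytic subvariety of
codimension $n-2$, and fact \ref{criterion} applies outside it. This proves the
theorem for one cusp.

With $\nu$ cusps there is one flag per cusp, and $L\in\C^{(n-1)\nu}$ collects
the ratios $L^i_k$ of all the longitudes. By theorem \ref{th:mfp}, traces are
again holomorphic functions of $L$. So the proofs of proposition \ref{poly} and
of \eqref{eq:slope} apply unchanged to the $i$-th cusp, of modulus
$\mu_i\notin\R$, and give $M^i_k-1=(\mu_i+o(1))(L^i_k-1)$. Thus
$(\Phi_1,\ldots,\Phi_\nu)$ is a local diffeomorphism at $\one$, and we take
$\mathcal D=\bigcup_i\{\rank\Phi_i\leq1\}$. \qed

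\subsection{The codimension is optimal}

This subsection is not needed for theorem \ref{th:main}. We return to one cusp
and first compare our neighbourhoods with those of \cite{G}.

\begin{remark}\label{rem:chart}
\normalfont
The map $L$ is a bijection from $\mathcal U$ onto a neighbourhood of $\one$, so
the theorem does describe generic deformations. Indeed, near an irreducible
representation the character variety is the space of conjugacy classes. By
theorem \ref{th:mfp}, it remains to see that each ordering
$\lambda_1,\ldots,\lambda_n$ of the eigenvalues of $A$ comes from exactly one
invariant flag. Since $I,A,\ldots,A^{n-1}$ are independent, $\C^n$ is a cyclic
$\C[A]$-module. The only $A$-invariant flag giving this ordering is therefore
$F_k=\ker\prod_{j\leq k}(A-\lambda_jI)$, and $B$ preserves it.
\end{remark}

\begin{remark}
\normalfont
Nothing is lost by shrinking $W$. Let $\mathcal U'$ be any connected open
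neighbourhood of $[\rho_\geom]$ on which the $L_k$ are holomorphic coordinates,
as in the proof in \cite{G}. Then $\Phi$ is real-analytic on the connected open
set $L(\mathcal U')$, and we have shown that its $2\times2$ minors do not vanish
identically. So they define a subvariety of codimension $\geq1$ in the whole of
$L(\mathcal U')$, outside which fact \ref{criterion} applies.
\end{remark}

\begin{fact}\label{converse}
Let $[\rho,F]\in\mathcal U$. If $L\in\mathcal D$ and $\rho(l)$ has distinct
eigenvalues, then $\rho$ is not both discrete and faithful on $\pi_1(T)$.
\end{fact}

\begin{proof}
Both $\rho(l)$ and $\rho(m)$ are diagonal in some basis adapted to $F$, and the
homomorphism $h$ is proper on the diagonal subgroup of $\PGL(n,\C)$. The map
$(p,q)\mapsto(p,q)\,\Phi$ vanishes on a line of $\R^2$, so it is bounded on the
infinitely many points of $\Z^2$ within distance $1$ of that line. The
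corresponding elements $\rho(l^pm^q)$ all lie in a compact set.
\end{proof}

The eigenvalues of $\rho(l)$ are distinct as soon as all $|L_k|>1$, that is, when
the first row of $\Phi$ is positive. This condition defines an open subset of
$\mathcal D$, of dimension $n$, with $\one$ in its closure. By remark
\ref{rem:chart} and fact \ref{converse}, no subvariety of codimension greater
than $n-2$ can replace $\mathcal D$ in theorem \ref{th:main}.

\section{Example: the group $\PGL(3,\C)$}

For $n=3$ and one cusp, the four numbers
$$a=\log|L_1|,\quad b=\log|L_2|,\quad c=\log|M_1|,\quad d=\log|M_2|$$
are real-analytic coordinates on $\mathcal V$, and $\mathcal D$ has equation
$ad-bc=0$. It is thus, near its singular point $\one$, the isotropic cone of a
quadratic form of signature $(2,2)$. For the figure-eight knot complement, such
a quadratic cone is reported in \cite[Section 4]{G} as the outcome of an explicit
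computation. We see that it appears for every one-cusped manifold.

\end{document}
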